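\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\title{A short proof of $\mathcal H^1$ and entropic convergence\\ for contractive PDMP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of Monmarch\'e's convergence results for contractive Piecewise Deterministic Markov Processes. The main simplification concerns the entropy decay of the TCP process with linear rate. Its invariant law is shown to be more log-concave than the Gaussian and to satisfy an elementary Hardy-type inequality. These two facts replace the embedded chain, the change of variable and the perturbation estimates of the original proof. They also give the optimal log-Sobolev constant, and a rate of order $\sqrt{1-\delta}$ when each jump multiplies the position by $\delta$.
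\end{abstract}

\section{Introduction}

This note is about the speed at which a Piecewise Deterministic Markov Process (PDMP) reaches equilibrium. For the TCP process, coupling arguments give rates in Wasserstein and total variation distances \cite{CMP,BCGMZ}. Monmarch\'e \cite{Mon} developed an approach through functional inequalities, which gives rates in Sobolev norm and in entropy (see also \cite{MonGamma}). We prove the three results stated in the introduction of \cite{Mon}, under the same numbers, without using any lemma of that paper.

The state space $\Omega$ is an open subset of $\R^d$, or the half-line $\R_+$. The process $(X_t)_{t\geq0}$ follows a vector field $b$ and jumps at rate $\lambda\geq 0$ according to a Markov kernel $Q$. Its semi-group $(P_t)_{t\geq 0}$ has generator
\[Lf = b^*\na f + \lambda\,(Qf-f),\]
where $*$ denotes transposition. Write $J_b=[\p_i b_k]_{i,k}$, and let $\A$ be the space of smooth functions whose derivatives of all orders have at most polynomial growth. We work under the standing assumptions of \cite{Mon}, of which we need the following:
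\begin{itemize}
\item $b$ and $\lambda$ are smooth, and the process does not explode;
\item there is an invariant law $\mu$, with finite moments of all orders;
\item $Q$, $L$ and $P_t$ preserve $\A$, and the usual semi-group calculus is valid on $\A$. In particular $\p_tP_tf=LP_tf=P_tLf$ and $\mu(Lf)=0$.
\end{itemize}
The Appendix explains why they hold for the TCP process.

\bigskip

Gradients are measured with a non-negative weight $a\in\A$. Suppose that a function $M\geq0$ satisfies
\begin{equation}\label{EqM}
\forall f\in\A,\qquad a|\na Qf|^2 \leq M\,Q\big(a|\na f|^2\big).
\end{equation}
The joint effect of the flow and of the jumps on the gradient is then described by the quadratic form
\[B(v) = 2a\,v^*J_bv+\big(\lambda(M-1)a-b^*\na a\big)|v|^2,\qquad v\in\R^d,\]
whose coefficients are functions on $\Omega$.

\begin{thm}\label{ThmConstant}
Let $\lambda$ be constant and $\eta\in\R$. Suppose that, everywhere on $\Omega$, \eqref{EqM} holds and $B(v)\leq-\eta a|v|^2$ for all $v$. Then for all $f\in\A$ and $t\geq0$,
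\[a|\na P_tf|^2\leq e^{-\eta t}P_t\big(a|\na f|^2\big).\]
\end{thm}

When the rate varies, the energy and the variance
\[W_t=\mu\big(a|\na P_tf|^2\big),\qquad V_t=\mu\big((P_tf-\mu f)^2\big)\]
have to be studied together, as in hypocoercive methods \cite{Villani}.

\begin{thm}\label{ThmH1}
Let $c,\beta,\eta>0$, and suppose that the Poincar\'e inequality $V_0\leq cW_0$ holds for all $f\in\A$. Suppose also that, $\mu$-almost everywhere, \eqref{EqM} holds, $\lambda>0$ and
\begin{equation}\label{EqBalance}
\forall v\in\R^d,\qquad B(v)+\frac{(a\,v^*\na\lambda)^2}{\beta\lambda}\leq-\eta a|v|^2.
\end{equation}
Then for all $f\in\A$ and $t\geq0$,
\[W_t+\beta V_t\ \leq\ e^{-\frac{\eta t}{1+\beta c}}(W_0+\beta V_0)\ \leq\ (1+\beta c)\,e^{-\frac{\eta t}{1+\beta c}}\,W_0.\]
\end{thm}

These are Theorems 1 and 2 of \cite{Mon} when $a=1$, and Theorems 5 and 7 there in general. We derive both from one differentiation of the equation $\p_tu=Lu$. This is a condensed form of the Bakry--\'Emery computation of \cite{Mon}, and we claim no new idea for it.

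\bigskip

The hardest result of \cite{Mon} concerns the TCP process with linear rate,
\begin{equation}\label{EqTCP}
Lf(x)=f'(x)+x\big(f(\delta x)-f(x)\big),\qquad x\in\R_+.
\end{equation}
With $\Ent f=\mu(f^2\ln f^2)-\mu(f^2)\ln\mu(f^2)$, it states that $\Ent P_tf\leq ce^{-rt}\mu(f'^2)$ for some computable $c,r>0$. We prove it in the following stronger form.

\begin{prop}\label{PropTCP}
Let $\delta\in[0,1)$ and let $L$ be given by \eqref{EqTCP}. For all $f\in\A$ and $t\geq0$,
\[\Ent P_tf\ \leq\ 2\,\mu\big(|(P_tf)'|^2\big)\ \leq\ 42\,\exp\Big(-\frac{\sqrt{1-\delta}}{21}\,t\Big)\,\mu(f'^2).\]
\end{prop}

The only earlier proof we know of is that of \cite{Mon}. There, the singular term $\lambda'^2/\lambda=1/x$ in \eqref{EqBalance} is offset by the weight $1-e^{-x}$. Since this weight vanishes at the origin, a weighted log-Sobolev inequality is needed. It is proved for the embedded chain of a transformed process, by the method of Chafa\"i, Malrieu and Paroux \cite{CMP}. It is then carried over to $\mu$ through Muckenhoupt's criterion, a perturbation argument of Aida and Shigekawa, and estimates on a median. The whole proof takes more than a dozen lemmas.

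Two observations remove these steps. First, invariance of $\mu$ and the Cauchy--Schwarz inequality give $\mu((Qf-f)^2)\leq(1-\delta)\mu(f'^2)$. This allows us to add a constant to the weight, so that only unweighted inequalities are required. Second, the density of $\mu$ is $e^{-x^2/2}$ times a log-concave function, so those inequalities follow from the usual convexity criterion.

We know of no earlier appearance of these two observations, but the other ingredients are borrowed. The functional $W_t+\beta V_t$ and the exponential shape of the weight come from \cite{Mon}. A weight bounded above and below already appears in the coupling of \cite[Section 3]{BCGMZ}. The description of the equilibrium by a series of exponential variables goes back to \cite{OKM,DGR}, and writing these variables as squared Gaussian norms is a device of \cite{CMP}. Our argument uses the form of \eqref{EqTCP}. It does not recover the weighted log-Sobolev inequality of \cite{Mon}, nor the functional inequalities obtained there for other jump rates.

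\bigskip

Section \ref{SectionDecay} proves Theorems \ref{ThmConstant} and \ref{ThmH1}. The two observations on $\mu$ are established in Section \ref{SectionIneq}. Section \ref{SectionTCP} deduces Proposition \ref{PropTCP} and discusses its constants.

\section{Exponential decay}\label{SectionDecay}

Fix $f\in\A$ and write
\[u=P_tf,\qquad g=\na u,\qquad D=Qu-u.\]

\begin{lem}\label{LemCalcul}
At every point where \eqref{EqM} holds,
\begin{align}
(\p_t-L)(u^2)&\leq-\lambda D^2,\label{EqU}\\
(\p_t-L)\big(a|g|^2\big)&\leq B(g)+2aD\,g^*\na\lambda.\label{EqG}
\end{align}
\end{lem}

\begin{proof}
The left side of \eqref{EqU} equals $-\lambda\big(Q(u^2)-2uQu+u^2\big)$, and $Q(u^2)\geq(Qu)^2$. Next, the gradient of the equation $\p_tu=Lu$ is
\[\p_tg=(b^*\na)g+J_bg+\lambda(\na Qu-g)+D\na\lambda.\]
Multiply by $2ag^*$ and subtract $L(a|g|^2)$. The derivatives of $g$ cancel, leaving
\[2a\,g^*J_bg-(b^*\na a+\lambda a)|g|^2+\lambda\Big(2a\,g^*\na Qu-Q\big(a|g|^2\big)\Big)+2aD\,g^*\na\lambda.\]
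By \eqref{EqM}, $2a\,g^*\na Qu\leq2\sqrt{Ma|g|^2\,Q(a|g|^2)}\leq Ma|g|^2+Q(a|g|^2)$, which gives \eqref{EqG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConstant}]
Since $\na\lambda=0$, \eqref{EqG} gives $(\p_t-L+\eta)(a|g|^2)\leq0$. Hence $s\mapsto e^{-\eta s}P_s(a|\na P_{t-s}f|^2)$ is non-decreasing. Compare its values at $0$ and $t$.
\end{proof}

For the other two results we integrate Lemma \ref{LemCalcul} against $\mu$. As $\mu L=0$, this gives
\begin{equation}\label{EqIntegree}
\p_tV_t\leq-\mu(\lambda D^2),\qquad \p_tW_t\leq\mu\big(B(g)+2aD\,g^*\na\lambda\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmH1}]
We have $2aD\,g^*\na\lambda\leq\beta\lambda D^2+(a\,g^*\na\lambda)^2/(\beta\lambda)$, so \eqref{EqIntegree} and \eqref{EqBalance} yield $\p_t(W_t+\beta V_t)\leq-\eta W_t$. The Poincar\'e inequality gives $W_t+\beta V_t\leq(1+\beta c)W_t$, and Gronwall's lemma concludes.
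\end{proof}

\section{Functional inequalities for the TCP}\label{SectionIneq}

From now on $L$ is given by \eqref{EqTCP}, so that $b=1$, $\lambda(x)=x$ and $Qf(x)=f(\delta x)$. Each of the two lemmas below starts from the identity $\mu(LF)=0$ for a suitable $F$.

\subsection{A Hardy-type inequality}

\begin{lem}\label{LemHardy}
For all $f\in\A$, $\ \mu\big((Qf-f)^2\big)\leq(1-\delta)\,\mu(f'^2)$.
\end{lem}

\begin{proof}
Let $F\in\A$ be a primitive of $f'^2$. By the Cauchy--Schwarz inequality on $[\delta x,x]$,
\[\big(f(x)-f(\delta x)\big)^2\leq(1-\delta)\,x\big(F(x)-F(\delta x)\big)=(1-\delta)\big(f'(x)^2-LF(x)\big).\]
Integrate against $\mu$.
\end{proof}

\subsection{Log-concavity of the invariant law}

We use two classical results.
\begin{itemize}
\item \emph{Pr\'ekopa's theorem} \cite{Prekopa}. If $G\geq0$ is log-concave on $\R\times\R^n$, then $x\mapsto\int G(x,z)\,dz$ is log-concave.
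\item \emph{The Bakry--\'Emery criterion} (\cite{BE}; see \cite[Section 3]{BL} for non-smooth potentials on a convex set). Let $\mu$ be a probability measure on an interval, with density $e^{-x^2/2}$ times a log-concave function. Then for all smooth $f\in L^2(\mu)$,
\begin{equation}\label{EqLS}
\Ent f\leq2\mu(f'^2),\qquad \mu\big((f-\mu f)^2\big)\leq\mu(f'^2).
\end{equation}
\end{itemize}

\begin{lem}\label{LemLogconcave}
The invariant law has density $m\,e^{-x^2/2}h(x)$ on $(0,\infty)$, where $m$ is its mean and $h$ is log-concave. In particular it satisfies \eqref{EqLS}.
\end{lem}

\begin{proof}
For a fixed $t>0$ we have $X_t>0$ almost surely, so $\mu$ does not charge $0$. Let $Y$ have law $x\,\mu(dx)/m$, and set $\phi(s)=\E\, e^{-sY^2/2}$ for $s\geq0$. For $F(x)=e^{-sx^2/2}$, the identity $\mu(LF)=0$ reads $(1+s)\phi(s)=\phi(\delta^2s)$. Iterating, and using $\phi(0^+)=1$, we get
\[\phi(s)=\frac1{1+s}\prod_{k\geq1}\frac1{1+\delta^{2k}s}.\]
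Thus $Y^2/2$ is distributed as $E_0+S$, where $S=\sum_{k\geq1}\delta^{2k}E_k$ and the $E_k$ are independent standard exponential variables. The density of $E_0+S$ at $y$ is $\E\big(e^{S-y}\mathbf 1_{S\leq y}\big)$. Putting $y=x^2/2$, we find that $Y$ has density $xe^{-x^2/2}h(x)$, with
\[h(x)=\E\big(e^{S}\,\mathbf 1_{2S\leq x^2}\big).\]
This gives the density of $\mu$.

Define $h_n$ in the same way from the partial sum $S_n=\sum_{k=1}^n\delta^{2k}E_k$. Since $2E_k$ is distributed as the squared norm of a standard Gaussian vector of $\R^2$,
\[h_n(x)=\frac1{(2\pi)^n}\int_{(\R^2)^n}\mathbf 1_{N(z)\leq x}\,\exp\Big(-\frac12\sum_{k=1}^n(1-\delta^{2k})|z_k|^2\Big)dz,\]
where $N(z)=\big(\sum_{k=1}^n\delta^{2k}|z_k|^2\big)^{1/2}$. As $N$ is a semi-norm, the set $\{(x,z):N(z)\leq x\}$ is convex. The integrand is therefore log-concave in $(x,z)$, and $h_n$ is log-concave by Pr\'ekopa's theorem. Finally $S_n$ increases to $S$, so $e^{S_n}\mathbf 1_{2S_n\leq x^2}$ converges to $e^{S}\mathbf 1_{2S\leq x^2}$ while staying below $e^{x^2/2}$. Hence $h_n\to h$ pointwise, and $h$ is log-concave.
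\end{proof}

\section{The TCP with linear rate}\label{SectionTCP}

\subsection{Decay of the gradient and conclusion}

\begin{proof}[Proof of Proposition \ref{PropTCP}]
We keep the notation of Section \ref{SectionDecay} and choose
\[\eps=\sqrt{1-\delta},\qquad w(x)=1-e^{-\eps x},\qquad a=1+4w.\]
The weight $a$ is positive and concave, so $\delta a(x)\leq a(\delta x)$, and \eqref{EqM} holds with $M=\delta$. Thus $B(v)=-(a'+\eps^2xa)v^2$. Since $w'=\eps(1-w)$ and $0\leq w\leq\eps x$,
\[a'+\eps^2xa\ =\ \eps^2x+4\eps(1-w+\eps xw)\ \geq\ \eps^2x+4\eps(1-w+w^2)\ \geq\ \eps^2x+3\eps.\]
Hence \eqref{EqIntegree} gives
\[\p_tW_t\leq-3\eps\,\mu(g^2)-\eps^2\mu(xg^2)+2\mu(gD)+8\mu(wgD).\]
By Cauchy--Schwarz and Lemma \ref{LemHardy}, $2\mu(gD)\leq2\eps\,\mu(g^2)$. For the last term,
\[8wgD\ \leq\ 8\eps x|gD|\ \leq\ \eps^2xg^2+16xD^2.\]
Since $\p_tV_t\leq-\mu(xD^2)$, the functional $H_t=W_t+16V_t$ satisfies
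\[\p_tH_t\leq-\eps\,\mu(g^2).\]
Now $1\leq a\leq5$, and $V_t\leq\mu(g^2)$ by Lemma \ref{LemLogconcave}, so $\mu(g^2)\leq H_t\leq21\mu(g^2)$. By Gronwall's lemma,
\[\mu(g^2)\ \leq\ H_t\ \leq\ e^{-\eps t/21}H_0\ \leq\ 21\,e^{-\eps t/21}\mu(f'^2).\]
It remains to note that $\Ent P_tf\leq2\mu(g^2)$, again by Lemma \ref{LemLogconcave}.
\end{proof}

\subsection{On the constants}

The numbers $21$ and $42$ have not been optimized. The following remarks, which are not needed above, show that two other features of the result are sharp.

\bigskip

\textbf{Remark:} the log-Sobolev constant $2$ is optimal for every $\delta$. Indeed $h$ is non-decreasing and not identically zero, so $\mu(e^{x^2/2})=\infty$. By Herbst's argument \cite[Chapter 7]{Logsob}, a log-Sobolev inequality with constant $C$ implies $\mu(e^{sx^2})<\infty$ for all $s<1/C$. Hence $C\geq2$.

\bigskip

\textbf{Remark:} the rate in \cite[Section 4.4]{Mon} is less than $1.6\,(1-\delta)$. The order $\eps=\sqrt{1-\delta}$ obtained here is the best possible with a prefactor independent of $\delta$. To see this, suppose that $\Ent P_tf\leq ce^{-rt}\mu(f'^2)$ on $\A$. Applying this to $1+sf$ and letting $s\to0$ gives $2V_t\leq ce^{-rt}\mu(f'^2)$.

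Take $f(x)=x^2$. The identities $\mu(Lx)=\mu(Lx^3)=0$ give $\mu(x^2)=\eps^{-2}$ and $\mu(x^4)=3\eps^{-4}/(1+\delta+\delta^2)$. Therefore $\mu(f'^2)=4\eps^{-2}$ and $V_0\geq\eps^{-2}$. Since $Lf$ is centered, \eqref{EqLS} gives
\[\mu\big((Lf)^2\big)\ \leq\ \mu\Big(\big(2-3(1-\delta^2)x^2\big)^2\Big)\ =\ 4-12(1+\delta)+\frac{27(1+\delta)^2}{1+\delta+\delta^2}\ \leq\ 36.\]
Thus $\|P_tf-f\|_{L^2(\mu)}\leq6t$ and $\sqrt{V_t}\geq\eps^{-1}-6t$. At $t=1/(12\eps)$ we get $V_t\geq\mu(f'^2)/16$, which forces $r\leq12\eps\ln(8c)$.

\section*{Appendix}
\subsection*{The standing assumptions for the TCP}

For the existence, uniqueness and moments of $\mu$, see \cite{DGR} and \cite[Section 2]{BCGMZ}. The regularity of $u=P_tf$ for $f\in\A$ is assumed in \cite{Mon}, and can be checked as follows.

Started at $x$, the process stays in $[0,x+t]$ up to time $t$. The paths with $n$ jumps, at times $t\sigma_1<\dots<t\sigma_n$, contribute
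\[t^n\int_{0<\sigma_1<\dots<\sigma_n<1}f(X_t)\,\Big(\prod_{i=1}^nX_{t\sigma_i-}\Big)\,e^{-t\int_0^1X_{t\tau}d\tau}\,d\sigma\]
to $u(t,x)$. For fixed $\sigma$, every position in this formula is linear in $(t,x)$, with coefficients in $[0,1]$. Any fixed derivative of this term is thus $O(C^n/n!)$ on compact sets, and $u$ is smooth.

The derivatives $u_k=\p_x^ku$, $k\geq1$, solve
\[\p_tu_k=u_k'+x(\delta^kQu_k-u_k)+k(\delta^{k-1}Qu_{k-1}-u_{k-1}).\]
The first two terms on the right generate the process killed at each jump with probability $1-\delta^k$. Let $N_k$ be the supremum of $|u_k|$ on $\{t\leq T,\ x+t\leq R\}$. Then $N_0\leq\sup_{[0,R]}|f|$, and Duhamel's formula gives $N_k\leq\sup_{[0,R]}|f^{(k)}|+2kTN_{k-1}$. By induction, each $u_k$ grows at most polynomially in $x$, locally uniformly in $t$. So $P_tf\in\A$, and the differentiations under $\mu$ made above are justified.

\begin{thebibliography}{99}

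\bibitem{Logsob} C. An\'e, S. Blach\`ere, D. Chafa\"i, P. Foug\`eres, I. Gentil, F. Malrieu, C. Roberto and G. Scheffer. \emph{Sur les in\'egalit\'es de Sobolev logarithmiques}. Panoramas et Synth\`eses 10, SMF, 2000.

\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, 177--206. Springer, 1985.

\bibitem{BCGMZ} J.-B. Bardet, A. Christen, A. Guillin, F. Malrieu and P.-A. Zitt. Total variation estimates for the TCP process. \emph{Electron. J. Probab.} 18, 2013. arXiv:1112.6298.

\bibitem{BL} S. G. Bobkov and M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10:1028--1052, 2000.

\bibitem{CMP} D. Chafa\"i, F. Malrieu and K. Paroux. On the long time behavior of the TCP window size process. \emph{Stochastic Process. Appl.} 120:1518--1534, 2010. arXiv:0811.2180.

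\bibitem{DGR} V. Dumas, F. Guillemin and Ph. Robert. A Markovian analysis of additive-increase multiplicative-decrease algorithms. \emph{Adv. in Appl. Probab.} 34:85--111, 2002.

\bibitem{Mon} P. Monmarch\'e. On $\mathcal H^1$ and entropic convergence for contractive PDMP. \emph{Electron. J. Probab.} 20, 2015. arXiv:1404.4220.

\bibitem{MonGamma} P. Monmarch\'e. Generalized $\Gamma$ calculus and application to interacting particles on a graph. \emph{Potential Anal.} 50:439--466, 2019. arXiv:1510.05936.

\bibitem{OKM} T. J. Ott, J. H. B. Kemperman and M. Mathis. The stationary behavior of ideal TCP congestion avoidance. Unpublished manuscript, 1996.

\bibitem{Prekopa} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.

\bibitem{Villani} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202(950), 2009.

\end{thebibliography}

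\end{document}
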